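\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A criterion for exactly S-shaped bifurcation curves of one-dimensional Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The positive solutions of $u''+\lambda f(u)=0$, $u(\pm1)=0$, form curves in the plane $(\lambda,\max u)$. We prove that if $f(0)\ge0$ and $f''$ first increases and then decreases, then these curves have at most two turning points in total, and there are at most three positive solutions for each $\lambda$. This follows from a more general criterion for concave--convex--concave nonlinearities, which are allowed to change sign. As an application we classify the steady state diagrams of the spruce budworm model of Ludwig, Aronson and Weinberger for all values of its parameters. The criterion also covers every cubic with $f(0)\ge0$, and the equation of an exothermic first order reaction in a catalyst slab.
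\end{abstract}

\section{Introduction and main results}

This paper deals with the boundary value problem
\begin{equation}\label{P}
u''+\lambda f(u)=0\quad\text{in }(-1,1),\qquad u(-1)=u(1)=0,
\end{equation}
where $\lambda>0$, $f\in C^3([0,M))$ with $0<M\le\infty$, and $f(0)\ge0$. We want to count its \emph{positive solutions}, those with $0<u<M$ in $(-1,1)$. Put $F(u)=\int_0^uf$ and
\[
\A=\{\alpha\in(0,M):\ f(\alpha)>0,\ F(u)<F(\alpha)\text{ for }0\le u<\alpha\}.
\]
It is classical, see \cite{La,Sc}, that a positive solution is even and is determined by its maximum $\alpha$. A solution with maximum $\alpha$ exists if and only if $\alpha\in\A$ and $\lambda=\lambda(\alpha)$, where
\begin{equation}\label{time}
\sqrt{\lambda(\alpha)}=\int_0^\alpha\frac{du}{\sqrt{2(F(\alpha)-F(u))}}.
\end{equation}
The graph of $\lambda(\alpha)$ over a component of the open set $\A$ is a \emph{branch}. A branch is \emph{exactly S-shaped} if $\lambda(\alpha)$ has precisely two critical points on it, a non-degenerate maximum followed by a non-degenerate minimum.

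Concave and convex nonlinearities are well understood \cite{La}. When $f$ has inflection points, there are simple conditions giving at least three solutions \cite{BIS}, but upper bounds are much harder to obtain. The criteria of Korman and Li \cite{KL} and of Hung and Wang \cite{HW1} apply to positive convex--concave functions, under integral inequalities that force the curve to fold. The whole transition from a monotone to an S-shaped curve has been described for particular families through estimates adapted to them. This is the case for cubics whose coefficients satisfy an additional inequality \cite{HW2} and for the perturbed Gelfand problem \cite{HuW}.

Our criterion uses the following two hypotheses, in which empty intervals are allowed.
\begin{enumerate}
\item[(H1)] There are $0\le\gamma_1\le\gamma_2\le M$ such that $f''<0$ on $(0,\gamma_1)\cup(\gamma_2,M)$ and $f''>0$ on $(\gamma_1,\gamma_2)$.
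\item[(H2)] There is $\gamma_3\in[\gamma_2,M]$ such that $f''$ is non-increasing on $(\gamma_2,\gamma_3)$ and $2Ff'\le f^2$ on $(\gamma_3,M)$.
\end{enumerate}

\begin{bigtheo}\label{A}
Assume $f(0)\ge0$, {\rm(H1)} and {\rm(H2)}. Then \eqref{P} has at most three positive solutions for each $\lambda>0$. More precisely, there are at most two branches, and the following holds.
\begin{enumerate}[(a)]
\item On each branch $\lambda'(\alpha)$ has at most two zeros, counted with multiplicity. If it has two different zeros, the branch is exactly S-shaped.
\item If there are two branches, then $\lambda'>0$ on the lower one. On the upper one $\lambda$ has at most one critical point, which is a non-degenerate minimum.
\end{enumerate}
\end{bigtheo}

Hypothesis (H2) cannot be removed, see Proposition \ref{needed}. The choice $\gamma_3=M$ gives a test that only involves the shape of $f''$.

\begin{cor}\label{uni}
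The conclusions of Theorem \ref{A} hold if $f(0)\ge0$ and, for some $m\in[0,M]$, the function $f''$ is strictly increasing on $(0,m)$ and strictly decreasing on $(m,M)$. In particular, when $f(0)\ge0$, they hold for every cubic and for every quartic with negative leading coefficient.
\end{cor}

The corollary includes $f(u)=(u-a)(u-b)(c-u)$ with $0<a<b<c$. This problem goes back to Smoller and Wasserman \cite{SW}. It was solved under restrictions on the roots in \cite{Wa}, and in general, with computer assistance, in \cite{KLO}.

Our main application is the spruce budworm model
\begin{equation}\label{bud}
f(u)=ru\Big(1-\frac uq\Big)-\frac{u^2}{1+u^2},\qquad r,q>0.
\end{equation}
The problem of determining its steady states on an interval comes from the 1979 paper of Ludwig, Aronson and Weinberger \cite{LAW}. The strongest result that we know is due to Wang and Yeh \cite{WY}, who classified the diagrams under conditions which imply $r/q<0.1$. These conditions leave out, for instance, a neighborhood of the cusp point of the kinetics, where $r/q=1/8$. We remove all restrictions.

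\begin{bigtheo}\label{B}
Let $f$ be given by \eqref{bud}, let $c_-\le c_+$ be its smallest and largest positive zeros, and set $\lambda_0=\pi^2/(4r)$. Problem \eqref{P} has no positive solution for $\lambda\le\lambda_0$. For $\lambda>\lambda_0$ the following holds.
\begin{enumerate}[(a)]
\item If $c_-=c_+$, there is a single branch. Either it is increasing and there is exactly one positive solution, or it is exactly S-shaped. In the second case there are $\lambda_0<\lambda_*<\lambda^*$ such that the number of positive solutions is three for $\lambda_*<\lambda<\lambda^*$, two for $\lambda\in\{\lambda_*,\lambda^*\}$, and one otherwise.
\item If $c_-<c_+$ and $F(c_+)>F(c_-)$, there are two branches. For some $\lambda_*>\lambda_0$ the number of positive solutions is one, two or three according as $\lambda<\lambda_*$, $\lambda=\lambda_*$ or $\lambda>\lambda_*$.
\item If $c_-<c_+$ and $F(c_+)\le F(c_-)$, there is exactly one positive solution.
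\end{enumerate}
\end{bigtheo}

Both alternatives in (a) occur, see Proposition \ref{both}. We do not locate the boundary between them in the parameter plane.

Our last result needs the general form of (H2). The function
\begin{equation}\label{cat}
f(u)=(1-\delta u)\exp\Big(\frac{\gamma u}{1+u}\Big),\qquad 0\le u<M=1/\delta,
\end{equation}
describes, for $\delta>0$, an exothermic first order reaction in a porous catalyst slab \cite{Ar}. For $\delta=0$ and $M=\infty$ it gives the perturbed Gelfand problem.

\begin{bigtheo}\label{C}
For every $\gamma>0$ and $\delta\ge0$, problem \eqref{P} with $f$ as in \eqref{cat} has a single branch, which is either increasing or exactly S-shaped.
\end{bigtheo}

The case $\delta=0$ is due to Huang and Wang \cite{HuW}. The case $\delta>0$ was studied for large activation energies by Hastings and McLeod \cite{HM}.

Looking for combinations of derivatives of \eqref{time} that have a definite sign is a method going back to \cite{SW}, and third derivatives are used in \cite{HW2,HuW}. Here we use a nonlinear combination, and we estimate it by taking the derivative of the travel time with respect to the energy as the independent variable.

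\section{Preliminary results}

Throughout this section $f$ satisfies the hypotheses of Theorem \ref{A}. On each component of $\A$ we use the energy $E=F(\alpha)$ as parameter, and we denote the integral \eqref{time} by $T(E)$. Since $dE/d\alpha>0$, the critical points of $\lambda$ and of $T$ correspond, with the same type and multiplicity.

\begin{lem}\label{comp}
The set $\A$ has at most two components. If there are two, $f$ vanishes at the right end of the first one. Moreover, $T\to\infty$ at every end of a component that lies in $(0,M)$.
\end{lem}

\begin{proof}
If $\{f>0\}$ had three components, the mean value theorem would give points where $f''$ has signs $+,-,+$ in this order, against (H1). Each component of $\{f>0\}$ meets $\A$ in the empty set or in an interval with the same right end. This proves the first two assertions.

Let $\alpha_*\in(0,M)$ be an end of a component. Then $F\le F(\alpha_*)$ on $[0,\alpha_*]$ and $\alpha_*\notin\A$. Hence there is $u_*\in[0,\alpha_*]$ with $F(u_*)=F(\alpha_*)$ and $f(u_*)=0$; when $u_*=0$ this uses $f(0)\ge0$. So the integral \eqref{time} diverges at $\alpha_*$, and Fatou's lemma applies.
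\end{proof}

\subsection{A change of the independent variable}

For $\alpha\in\A$ define
\[
a=f(\alpha)^2,\qquad b=\frac{f'(\alpha)}{f(\alpha)^2},\qquad k=-\frac{f''(\alpha)}{f(\alpha)^3}.
\]
As functions of $E$ they satisfy $a_E=2ab$ and $b_E=-k-2b^2$. The combination that we shall study is
\begin{equation}\label{D}
D=T''+3b\,T'+a\,(T')^3 .
\end{equation}
For $0\le u<\alpha$ put
\[
p=\sqrt{2(E-F(u))},\qquad \T(E,u)=\int_u^\alpha\frac{dv}{\sqrt{2(E-F(v))}},\qquad \theta=\T_E .
\]
We have $\T_u=-1/p$ and $p_E=1/p$. Therefore
\begin{equation}\label{thu}
\theta_u=p^{-3},\qquad (\theta_E)_u=-3p^{-5}.
\end{equation}
We will see that $\theta\to\infty$ as $u\to\alpha$. Thus, for fixed $E$, we may replace $u\in[0,\alpha)$ by the variable $\theta\in[\theta_0,\infty)$, where $\theta_0=T'(E)$. Set
\[
Q=a\theta^2+b,\qquad \rho=Q-p^{-2}.
\]
Primes on $\rho$ denote derivatives with respect to $\theta$ at fixed $E$.

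\begin{lem}\label{ident}
The function $T$ is of class $C^3$. The functions $\rho,\rho',\rho''$ tend to $0$ as $\theta\to\infty$, and
\begin{gather}
\rho'''=-2f''(u)\,p^5,\label{r3}\\
\rho(\theta_0)=a\theta_0^2+b-\frac1{2F(\alpha)},\qquad \rho'(\theta_0)\le2a\theta_0 .\label{r0}
\end{gather}
Furthermore, with absolutely convergent integrals,
\begin{align}
D&=-3\int_{\theta_0}^\infty\rho\,d\theta,\label{D0}\\
D'&=3(a\theta_0^2+b)D-\frac{k\theta_0}2+15\int_{\theta_0}^\infty\Big(2Q\rho+\frac k6-\rho^2\Big)d\theta .\label{D1}
\end{align}
\end{lem}

\begin{proof}
Let $U\in C^4$ be the inverse of $F$ near $\alpha$. For $u$ close to $\alpha$ we have $\T=\int_0^pU'(E-\xi^2/2)\,d\xi$. Write $g_j=U^{(j)}(E-p^2/2)=U^{(j)}(F(u))$, which does not depend on $E$. Then
\begin{align*}
\T_E&=\frac{g_1}p+\int_0^pU''(E-\xi^2/2)\,d\xi,\\
\T_{EE}&=-\frac{g_1}{p^3}+\frac{g_2}p+\int_0^pU'''(E-\xi^2/2)\,d\xi,\\
\T_{EEE}&=\frac{3g_1}{p^5}-\frac{g_2}{p^3}+\frac{g_3}p+\int_0^pU^{(4)}(E-\xi^2/2)\,d\xi .
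\end{align*}
The rest of the integral \eqref{time} is not singular, so $T\in C^3$. Let $U_j=U^{(j)}(E)$, that is, $U_1=1/f$, $U_2=-f'/f^3$ and $U_3=(3f'^2-ff'')/f^5$ evaluated at $\alpha$. By Taylor's formula, as $p\to0$,
\begin{equation}\label{exp}
\theta=\frac{U_1}p+\frac{U_2}2\,p-\frac{U_3}{24}\,p^3+O(p^5),\qquad\text{and so}\qquad \rho=-\frac k{12}\,p^2+O(p^4).
\end{equation}
In particular $\theta\to\infty$, and both $\rho$ and $2Q\rho+k/6$ are $O(\theta^{-2})$.

Since $d/d\theta=p^3\,d/du$ and $p_u=-f(u)/p$, we obtain
\[
\rho'=2a\theta-\frac{2f(u)}p,\qquad \rho''=2a-2f(u)^2-2f'(u)p^2 .
\]
Both tend to $0$, because $f(u)=f(\alpha)+O(p^2)$. One more differentiation gives \eqref{r3}, and evaluation at $u=0$ gives \eqref{r0}.

Now consider the functions of $(E,u)$
\[
\Delta=\theta_E+3b\theta+a\theta^3,\qquad H=\Delta_E-3Q\Delta+\frac k2\,\theta .
\]
At $u=0$ we have $\Delta=D$ and $\Delta_E=D'$. By \eqref{thu}, $\Delta_u=3\rho p^{-3}$, that is, $d\Delta/d\theta=3\rho$. Next,
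\[
\rho_E=2ab\theta^2+2a\theta\theta_E-k-2b^2+2p^{-4}=2a\theta\Delta-k-4Q\rho+2\rho^2,
\]
and hence
\[
\frac{d\Delta_E}{d\theta}=3\rho_E-9\rho p^{-2}=6a\theta\Delta-3k-21Q\rho+15\rho^2 .
\]
As $d(3Q\Delta)/d\theta=6a\theta\Delta+9Q\rho$, we get
\[
\frac{dH}{d\theta}=-15\Big(2Q\rho+\frac k6-\rho^2\Big).
\]
Therefore $\Delta$ and $H$ have finite limits as $\theta\to\infty$. To prove \eqref{D0} and \eqref{D1} it remains to see that these limits vanish.

The differences $\Delta-\T_{EE}$ and $H-\T_{EEE}$ are odd polynomials in $\theta$ of degree at most five, with coefficients depending only on $E$. By \eqref{exp} and the formulas for $\T_{EE}$ and $\T_{EEE}$, each of $\Delta$ and $H$ is a linear combination of $p^{-5},p^{-3},p^{-1}$ plus $O(p)$. If such a function has a finite limit as $p\to0$, the limit is $0$.
\end{proof}

For $i=1,2$, if $\gamma_i<\alpha$, let $\tau_i$ be the value of $\theta$ at $u=\gamma_i$. When $\alpha>\gamma_2$, formula \eqref{r3} shows that $\rho'''$ is positive on $(\theta_0,\tau_1)$, negative on $(\tau_1,\tau_2)$ and positive on $(\tau_2,\infty)$.

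\begin{lem}\label{shape}
Suppose that $\alpha>\gamma_2$ and $D\le0$. Then $\rho$ takes positive values, and there are $s,z$ with $\theta_0\le s\le z<\tau_2$ and $s\le\tau_1$ such that:
\begin{enumerate}[(i)]
\item $\rho''$ is negative and increasing on $[\theta_0,s)$;
\item $\rho''\ge0$ on $[s,\max\{z,\tau_1\}]$, and $\rho'\le0$ on $[s,z]$;
\item $\rho<0$ on $[z,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating $\rho'''>0$ from infinity, we find $\rho''<0$, $\rho'>0$ and $\rho<0$ on $[\tau_2,\infty)$. By \eqref{D0}, $\rho$ is positive somewhere, and so $\rho'$ is negative somewhere. Let $z\in(\theta_0,\tau_2)$ be the largest zero of $\rho'$. Then $\rho'>0$ on $(z,\infty)$, which gives (iii) and $\rho''(z)\ge0$.

The function $\rho''$ increases on $[\theta_0,\tau_1]$, decreases on $[\tau_1,\tau_2]$, and is negative afterwards. Thus $\{\rho''\ge0\}$ is a closed interval containing $z$ and $\tau_1$. Taking $s$ to be its left end gives (i) and (ii).
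\end{proof}

\begin{lem}\label{crit}
\begin{enumerate}[(i)]
\item If $\alpha\le\gamma_1$, then $T'>0$.
\item If $\alpha\le\gamma_2$ and $T'=0$, then $T''<0$.
\item If $\alpha>\gamma_2$, $T'=0$ and $T''\le0$, then $2F(\alpha)f'(\alpha)>f(\alpha)^2$.
\item Suppose that $f$ vanishes at the right end $c<M$ of a component of $\A$, and that $f\ge0$ at some point of $(c,M)$. Then $T'>0$ on this component.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Here $\rho'$ is strictly convex and tends to $0$, so it is positive. By \eqref{r0}, $\theta_0>0$.

(ii) By (i), $\alpha>\gamma_1$. On $[\tau_1,\infty)$ the function $\rho'$ is strictly concave and tends to $0$, so it is negative. On $[0,\tau_1]$ it is convex and, by \eqref{r0}, non-positive at both ends. Hence $\rho>0$ everywhere, and $T''=D<0$ by \eqref{D0}.

(iii) We have $D=T''\le0$ and $\rho'(0)\le0$. By Lemma \ref{shape}, $\rho$ is non-increasing on $[0,z]$ and positive at some point of this interval. So $\rho(0)>0$, which is the claim by \eqref{r0}.

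(iv) If $c>\gamma_2$, concavity would give $f<0$ on $(c,M)$. Hence $c\le\gamma_2$. By (ii), if $T'\le0$ at some point, then $T'<0$ from there on. This contradicts Lemma \ref{comp}.
\end{proof}

\subsection{The sign of $D'$ at the zeros of $D$}

The next proposition is the core of the paper.

\begin{prop}\label{key}
Let $\alpha\in\A$ satisfy $\alpha>\gamma_2$ and $2F(\alpha)f'(\alpha)>f(\alpha)^2$. If $T'\ge0$ and $D=0$ at $\alpha$, then $D'>0$ at $\alpha$.
\end{prop}

\begin{proof}
Replacing $f(u)$ by $\mu f(\nu u)$, with $\mu,\nu>0$, preserves the hypotheses and multiplies $E$, $T$ and $D$ by positive constants. Since $f(\alpha)$ and $f'(\alpha)$ are positive, we may assume that both are equal to $1$. Then
\[
a=b=1,\qquad k=-f''(\alpha)>0,\qquad\theta_0\ge0,\qquad 2F(\alpha)>1 .
\]
By (H2), $\alpha\le\gamma_3$, and so $f''\ge-k$ on $[\gamma_2,\alpha]$. Integrals without limits are taken in $\theta$ over $[\theta_0,\infty)$. We have $\int\rho=0$ and $\rho(\theta_0)>0$, and we take $s,z$ from Lemma \ref{shape}.

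We compare $\rho$ with a multiple of
\[
\varphi(\theta)=\tfrac13\big(\sqrt{1+\theta^2}-\theta\big)^2 .
\]
This function is positive, decreasing and convex. It tends to $0$ at infinity together with its derivatives, and
\[
\varphi'=-\frac{2\varphi}{\sqrt{1+\theta^2}}\ge-2\varphi,\qquad \varphi'''=-2(1+\theta^2)^{-5/2}.
\]
Put $\sigma=\rho+k\varphi$, so that $\int\sigma=k\int\varphi$.

\medskip\noindent\emph{Step 1: $\sigma\ge0$.}
On $[\tau_2,\infty)$ we have $\rho<0$, that is, $p^2<(1+\theta^2)^{-1}$. Since $-k\le f''(u)\le0$ there, \eqref{r3} gives $\sigma'''\le0$. The same inequality holds on $(\tau_1,\tau_2)$, where $f''(u)>0$. Hence $\sigma''\ge0$ on $[\tau_1,\infty)$. By Lemma \ref{shape}(ii), $\sigma''\ge0$ also on $[s,\tau_1]$. Being convex on $[s,\infty)$ with limit $0$, the function $\sigma$ is non-negative there. On $[\theta_0,s]$ the function $\rho$ is concave, so
\[
\rho\ge\min\{\rho(\theta_0),\rho(s)\}\ge-k\varphi(s)\ge-k\varphi .
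\]

\medskip\noindent\emph{Step 2: a lower bound for $D'$.}
By Lemma \ref{shape} and $\rho(\theta_0)>0$, the function $\rho$ changes sign only once, from positive to negative, at some point $z_0$. Thus $\int\rho\varphi=\int\rho\,(\varphi-\varphi(z_0))\ge0$, that is, $\int\rho^2\le\int\rho\sigma$. From \eqref{D1} and $\int\rho=0$ we obtain
\[
\frac{D'}{15}\ge k\Lambda+\int\sigma\,(2\theta^2-\rho),\qquad\text{where}\quad \Lambda=\int\Big(\frac16-2\theta^2\varphi\Big)-\frac{\theta_0}{30}.
\]
Let $y=\sqrt{1+\theta_0^2}-\theta_0\in(0,1]$, so that $\theta_0=(y^{-1}-y)/2$. Using $\sqrt{1+\theta^2}-\theta$ as variable of integration, we find
\[
\int\varphi=\frac{3y+y^3}{18},\qquad \int\Big(\frac16-2\theta^2\varphi\Big)=\frac{30y+5y^3-3y^5}{180}.
\]
Therefore
\[
\Lambda-\Big(\frac45-\frac25\,\theta_0^2\Big)\int\varphi=\frac{y(1-y^2)(2+y^2)}{90}\ge0 .
\]
Now write $t=\theta-\theta_0$ and
\[
\psi(t)=\rho(\theta_0+t)-\theta_0^2-2\theta_0t=\rho-\theta^2+t^2 .
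\]
Using $k\int\varphi=\int\sigma$, $\sigma\ge0$ and $\theta^2\ge t^2+\theta_0^2$, we arrive at
\begin{equation}\label{low}
\frac{D'}{15}\ge\int\sigma\Big(\frac45-\frac25\,\theta_0^2+2\theta^2-\rho\Big)\ge\int_0^\infty\sigma K\,dt,\qquad K=\frac45-\psi+2t^2 .
\end{equation}

\medskip\noindent\emph{Step 3: two inequalities for $\psi$.}
By \eqref{r0}, $0<\psi(0)<1$ and $\psi'(0)\le0$. We claim that
\[
\psi'\le0\quad\text{and}\quad\psi'\le t\psi''\qquad\text{on }[0,z-\theta_0].
\]
Indeed, for $t<s-\theta_0$ the function $\psi''=\rho''$ is negative and increasing, so $\psi'(t)\le t\psi''(t)\le0$. For $s-\theta_0\le t\le z-\theta_0$ we have $\psi'\le\rho'\le0\le t\psi''$.

Moreover, $\psi\le\rho<0$ for $t\ge z-\theta_0$. Hence there is $L\in(0,z-\theta_0)$ such that $\psi(L)=0$, $\psi\ge0$ on $[0,L]$ and $\psi\le0$ on $[L,\infty)$. By the claim, $\psi-t\psi'/2$ is non-increasing on $[0,L]$, and so
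\begin{equation}\label{tan}
\psi-\tfrac12\,t\psi'<1\qquad\text{on }[0,L].
\end{equation}
Multiplying \eqref{tan} by $\psi$ and integrating by parts gives $\frac54\int_0^L\psi^2dt<\int_0^L\psi\,dt$. Consequently
\begin{equation}\label{first}
\int_0^L\psi K\,dt>0 .
\end{equation}
Inequality \eqref{tan} also says that $(1-\psi)/t^2$ decreases on $(0,L]$. Thus
\begin{equation}\label{Kb}
K\ge-\frac15+\frac{t^2}{L^2}+2t^2\qquad\text{on }[0,L].
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
The function $\omega=\sigma-\psi=\theta_0^2+2\theta_0t+k\varphi$ is positive and satisfies $\omega'\ge-2\omega$. Let
\[
h(t)=-\tfrac15\,(t+t^2)\,(1-t^2/L^2),
\]
which is non-positive on $[0,L]$ and vanishes at both ends. By \eqref{Kb},
\[
h'-2h=-\frac15+\frac25\,t^2+\frac{t^2}{L^2}\cdot\frac{3+2t-2t^2}5\le K .
\]
It follows that $(\omega h)'\le\omega(h'-2h)\le\omega K$, and so $\int_0^L\omega K\,dt\ge0$. Adding \eqref{first}, we get $\int_0^L\sigma K\,dt>0$. Finally, $\sigma K\ge0$ on $[L,\infty)$, and \eqref{low} gives $D'>0$.
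\end{proof}

\section{Lower bounds}

We give two kinds of examples: folded and unfolded branches for the budworm model, and functions satisfying (H1) whose branch has more than two turning points.

\begin{prop}\label{both}
Among the functions \eqref{bud} with only one positive zero, there are some for which $\lambda(\alpha)$ is increasing and some for which it is not.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{bud2}
f''(u)=-\frac{2r}q+\frac{2(3u^2-1)}{(1+u^2)^3},\qquad f'''(u)=\frac{24u(1-u^2)}{(1+u^2)^4}.
\end{equation}
So $f''$ increases on $(0,1)$ and decreases on $(1,\infty)$, and (H1), (H2) hold with $\gamma_3=\infty$. If $q<4r$, then $f''\le f''(1)<0$. In this case $f$ has one positive zero and Lemma \ref{crit}(i) applies.

Now take $q=27/5$ and $r=108/169$. Then
\[
(1+u^2)f(u)=\frac rq\,u\Big(u-\frac32\Big)^2\Big(\frac{12}5-u\Big).
\]
By Lemma \ref{comp} there is $\alpha_1<3/2$ with $\lambda(\alpha_1)>\lambda(2)$. If $r$ is slightly increased, this inequality persists and the double zero disappears.
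\end{proof}

\begin{prop}\label{needed}
There are smooth positive functions $f$ satisfying {\rm(H1)}, with $\gamma_1=0$, for which $\lambda(\alpha)$ has at least four local extrema.
\end{prop}

\begin{proof}
Let $2/\sqrt3\le v<4$ and $f(u)=u+\eps g(u)$, where
\[
g(u)=\tfrac12+(u-1)_+-\tfrac14(u-v)_+-(u-4)_+ .
\]
On any fixed interval $[0,M]$, $f$ is positive for small $\eps>0$. Expanding \eqref{time}, we get $\sqrt{\lambda(\alpha)}=\pi/2-\eps J(\alpha)+O(\eps^2)$, where
\[
J(\alpha)=\frac1\alpha\int_0^{\pi/2}g(\alpha\cos x)\cos x\,dx .
\]
With the notation $S_w=w\sqrt{(1-w^2/\alpha^2)_+}$, we have
\[
\alpha^2J'=-\tfrac12+S_1-\tfrac14S_v-S_4 .
\]
For $v=2/\sqrt3$ this function vanishes at $\alpha=v$. It is negative just to the right of $v$, because $S_v$ has infinite slope there. It is positive at $\alpha=4$, and negative for small and for large $\alpha$. If $v$ is slightly increased, these signs persist at fixed points, and in addition $J'(v)>0$. Thus $J'$ takes the signs $-,+,-,+,-$ in this order.

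Hence, for large $M$ and small $\eps$, the values of $\lambda$ at six suitable points alternately rise and fall. These finitely many strict inequalities survive a small uniform perturbation of $f$. Since $f$ is convex on $[0,v]$ and concave on $[1,M]$, the perturbed function can be taken smooth and satisfying (H1) with $\gamma_1=0$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Fix a component of $\A$, and let $E_1$ be a zero of $T'$ with $T''(E_1)\ge0$. By Lemma \ref{crit}(ii), the corresponding $\alpha_1$ is greater than $\gamma_2$. If $T''(E_1)=0$, then $D(E_1)=0$, and Lemma \ref{crit}(iii) and Proposition \ref{key} give
\begin{equation}\label{third}
T'''(E_1)=D'(E_1)>0 .
\end{equation}
If $T''(E_1)>0$, then $D(E_1)>0$. In both cases $T'$ and $D$ are positive immediately to the right of $E_1$.

We claim that $E_1$ is the last zero of $T'$ in the component. Otherwise, let $E_2$ be the next one, corresponding to $\alpha_2$. Then $T'\ge0$ on $[E_1,E_2]$ and $D(E_2)=T''(E_2)\le0$. By Lemma \ref{crit}(iii), $2Ff'-f^2$ is positive at $\alpha_2$. Its derivative $2Ff''$ is negative on $[\alpha_1,\alpha_2]$, so $2Ff'-f^2$ is positive on this whole interval. At the first zero of $D$ in $(E_1,E_2]$ we have $D'\le0$, which contradicts Proposition \ref{key}. This proves the claim.

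(a) Between two zeros of $T'$ at which $T''<0$ there is another one at which $T''\ge0$. So, by the claim, there is at most one zero with $T''<0$ and at most one with $T''\ge0$, and they come in this order. By \eqref{third}, a multiple zero is exactly double, and $T'$ is positive on both sides of it. Hence it cannot be preceded by a zero with $T''<0$. This proves (a).

(b) On the lower branch, $T'>0$ by Lemmas \ref{comp} and \ref{crit}(iv). On the upper one, $T\to\infty$ at the left end. If $T'$ has a zero there, it is therefore negative before its first zero. At that zero $T''\ge0$, and equality is excluded by \eqref{third}. By the claim there is no other zero.

Finally, by Rolle's theorem, the equation $\lambda(\alpha)=\lambda$ has at most three solutions when there is one branch, and at most $1+2$ when there are two.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uni}]
The set $\{u\in(0,M):f''(u)>0\}$ is either an interval $(\gamma_1,\gamma_2)$ with $\gamma_1\le m\le\gamma_2$, or it is empty. In the second case take $\gamma_1=\gamma_2=m$. In both cases (H1) holds, and (H2) holds with $\gamma_3=M$.
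\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{bud2}, Corollary \ref{uni} applies with $m=1$. Since $f(u)<ru$ for $u>0$ and $f'(0)=r$, formula \eqref{time} gives $\lambda(\alpha)>\lambda_0$, and $\lambda(\alpha)\to\lambda_0$ as $\alpha\to0$. The positive zeros of $f$ are those of the cubic $(1+u^2)f(u)/u$, which is positive at $0$ and negative for large $u$. Thus $(0,c_-)$ is a component of $\A$, and $\lambda(\alpha)\to\infty$ at $c_-$ by Lemma \ref{comp}.

(a) Here $\A=(0,c_-)$. By the limits just found, $\lambda'$ takes positive values arbitrarily near both ends. If it has at most one zero, $\lambda$ is strictly increasing. Otherwise the branch is exactly S-shaped, by Theorem \ref{A}(a), and $\lambda_*,\lambda^*$ are its critical values.

(b) In this case $\A=(0,c_-)\cup(\beta,c_+)$ for some $\beta\ge c_-$. By Theorem \ref{A}(b), $\lambda$ increases from $\lambda_0$ to $\infty$ on the first interval. On the second it tends to $\infty$ at both ends, so it has exactly one critical point. We call $\lambda_*$ its value.

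(c) Now $\A=(0,c_-)$, and $\lambda'>0$ by Lemma \ref{crit}(iv).
\end{proof}

\begin{rem}
Along the solution with maximum $\alpha$, the function $p\theta$ is an even solution of the linearized equation. It is positive on $[-1,1]$ if $T'>0$, and it has two interior zeros if $T'<0$. Hence, whenever there are three positive solutions in Theorem \ref{A}, the two with extreme values of $\alpha$ are linearly stable for $u_t=u_{xx}+\lambda f(u)$, and the middle one is unstable. For the budworm model the stable ones are the refuge and outbreak states.
\end{rem}

\begin{proof}[Proof of Theorem \ref{C}]
Here $\A=(0,M)$ and $\lambda(\alpha)\to0$ as $\alpha\to0$. Also $\lambda(\alpha)\to\infty$ as $\alpha\to M$, because $f$ vanishes at $M$ if $\delta>0$ and is bounded if $\delta=0$. Arguing as for Theorem \ref{B}(a), we only need to check (H1) and (H2).

In the variable $v=(1+u)/\gamma$, the function $f$ is a positive multiple of $g(v)=(1-\eps v)e^{-1/v}$, where $\eps=\gamma\delta/(1+\delta)$ and $1/\gamma\le v<1/\eps$. We have
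\[
g''=\frac{1-(2+\eps)v}{v^4}\,e^{-1/v},\qquad g'''=\frac{P(v)}{v^6}\,e^{-1/v},
\]
with $P(v)=1-(6+\eps)v+3(2+\eps)v^2$. So $g''$ changes sign only at $v_2=1/(2+\eps)$, and (H1) holds with $\gamma_1=0$. Since $P(v_2)=-v_2<0$, the function $g''$ decreases between $v_2$ and the larger zero $v_3$ of $P$.

Let $G(v)=\int_0^vg$. The primitive of $g$ that corresponds to $F$ lies between $0$ and $G$, and $2Gg'-g^2$ decreases on $(v_2,1/\eps)$. Hence (H2) will follow if we prove
\begin{equation}\label{goal}
2Gg'\le g^2\quad\text{at }v=v_3,\qquad\text{provided that }\eps v_3<1 .
\end{equation}
This proviso implies $\eps<2$, because $P(1/\eps)=3(2-\eps)/\eps^2$ for $\eps>0$. Then $P(1/2)=(\eps-2)/4<0$, and so $v_3>1/2$.

From now on $v=v_3$. Put $y=2v-1>0$ and $\eta=\eps v^2/(1-\eps v)\ge0$. Then $g'/g=(1-\eta)/v^2$, so we may assume $\eta<1$. The equation $P(v)=0$ reads
\begin{equation}\label{eta}
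\eta=\frac{1-3y^2}{6y}.
\end{equation}
Substituting $v/(1+v\tau)$ for the variable of integration in $G$, we obtain
\[
\frac Gg\le v^2\int_0^\infty\frac{(1+\eta\tau)e^{-\tau}}{(1+v\tau)^2}\,d\tau\le v^2(1+\eta)I(v),\qquad I(v)=\int_0^\infty\frac{e^{-\tau}\,d\tau}{(1+v\tau)^2}.
\]
The second inequality holds because $(\tau-1)e^{-\tau}$ has zero integral and changes sign from negative to positive, while $(1+v\tau)^{-2}$ decreases. Thus
\[
2Gg'/g^2\le2(1-\eta^2)I(v).
\]

The function $I$ is decreasing, and $x^2e^{-1/x}I(x)=\int_0^xe^{-1/\xi}d\xi$. The rational function
\[
R(x)=\frac{1+6x+2x^2}{(1+2x)(1+6x)}
\]
satisfies
\[
\big(x^2e^{-1/x}R(x)\big)'=e^{-1/x}\Big(1+\frac{48x^5}{(1+2x)^2(1+6x)^2}\Big),
\]
and so $I\le R$. In particular, $I(1/2)\le9/16$, $I(2/3)\le53/105$ and $I(7/10)<1/2$. We finish by using \eqref{eta} in three ranges.
\begin{itemize}
\item If $1/2<v\le2/3$, then $\eta\ge1/3$ and $2(1-\eta^2)I(v)\le\frac89\cdot\frac98=1$.
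\item If $2/3<v\le7/10$, then $\eta>1/5$ and $2(1-\eta^2)I(v)\le\frac{24}{25}\cdot\frac{106}{105}<1$.
\item If $v>7/10$, then $2I(v)<1$.
\end{itemize}
This proves \eqref{goal} and the theorem.
\end{proof}

\end{document}
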